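# An exact and rate-optimal two-sample test for latent distance graphs with unknown link functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether two latent distance graphs on the same $n$ vertices have the same latent positions up to similarity, when their monotone link functions are unknown and may differ. Our procedure is a sign test on held-out vertex pairs. It runs in polynomial time, needs one graph per population, and has level $\alpha$ for every $n$, every latent dimension, all positions and all monotone links. For positions drawn from densities and Lipschitz links with a lower slope bound, it detects a Procrustes distance of order $\rho^{-1/2}$, where $\rho$ is the sparsity, whenever $n\rho\to\infty$. The earlier guarantee required order $n^{1/2}$. No test with the same validity improves the rate, even if it is told the alternative. The proof gives a linear stability bound for ordinal embedding and an estimator of the positions at the parametric rate.

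**Keywords:** Exact test; Latent distance graph; Ordinal embedding; Separation rate.

## 1 Introduction

Two networks on the same vertices may share their geometry and still have very different edge probabilities. Brain networks recorded with different instruments are an example. A useful comparison must separate a change in the geometry from a change in how geometry is turned into edges.

Most two-sample tests for graphs fix this second mechanism. For equality of edge probabilities, Ghoshdastidar et al. (2020) found minimax rates and Auerbach (2022) gave exact randomization tests. Tang et al. (2017) compared the latent positions of random dot product graphs. Brahma et al. (2026) obtained an asymptotically normal, rate-optimal test for equality of the column spaces of two low-rank probability matrices. A nonlinear change of link preserves none of these null hypotheses. Mao and Wee (2026) allow an unknown monotone kernel, but their problem is to detect geometry in one directly observed matrix.

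Wang, Tang and Lahiri (2020) posed the problem for latent distance graphs with two unknown monotone links. They showed that a Spearman correlation between estimated edge probabilities is consistent when the Procrustes distance $d_n$ between the configurations has its largest possible order, $n^{1/2}$. They left three questions open. Can one test directly that one probability matrix is a monotone function of the other? How small can $d_n$ be? How can critical values be justified, given that their resampling schemes have only empirical support?

We give one procedure that addresses all three. Its $p$-value is a binomial tail probability, valid in finite samples whenever the two probability matrices are ordered alike (Theorem 3.1). It is consistent against every pair of graphons that are not ordered alike (Theorem 3.6). For latent distance graphs it detects $d_n\ge C\rho^{-1/2}$ (Theorem 3.4), which gains a factor $(n\rho)^{1/2}$ over the earlier result. This rate is optimal among tests valid in all latent dimensions, and nearly optimal among tests valid in one large fixed dimension (Theorem 3.5). By comparison, the low-rank rate of Brahma et al. corresponds to $d_n\asymp n^{-1/4}\rho^{-1/2}$.

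The power analysis needs a quantitative theory of ordinal embedding. Kleindessner and von Luxburg (2014), Arias-Castro (2017) and Ellenberg and Jain (2019) studied recovery from exact distance comparisons. We show that the embedding error is linear in the size of the violations (Theorem 3.2). We then estimate the positions with error $(n\rho)^{-1/2}$ per vertex, even for discontinuous links (Theorem 3.3). For the broader problem on manifolds, Fefferman et al. (2025) and Huang et al. (2026) obtain rates that depend on the dimension.

The test itself is simple. Half of the vertex pairs are used to predict where the two graphs order the remaining pairs differently. The other half are used to count concordances and discordances in those places, as in Kendall's $\tau$. Edge splitting has been used for cross-validation by Li et al. (2020) and for finite-sample model selection by Yanchenko et al. (2026).

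## 2 Methodology

**Definition 1** (Hoff et al., 2002). Let $X\in\mathbb R^{n\times d}$ have rows $x_i$, let $h:[0,\infty)\to[0,1]$ be nonincreasing, and let $\rho\in(0,1]$. A *latent distance graph* contains each pair $e=\{i,j\}$ independently with probability $p_e=\rho h(|x_i-x_j|)$.

We observe two such graphs $A$ and $B$, independent given their positions $X$ and $Y$. Their links are $h,g$ and their probability matrices are $P,Q$. Put
$$d_n=\min_{s,W,t}\|X-sYW-1t^\top\|_F,$$
where $s$ is real, $W$ is orthogonal and $t\in\mathbb R^d$. The null hypothesis is $d_n=0$. Let $\mathcal H(k)$ be the set of all pairs $(P,Q)$ generated by a common configuration in $\mathbb R^k$ and arbitrary nonincreasing links.

A *couple* is a set $\{e,e'\}$ of two vertex pairs, and a *matching* is a family of disjoint couples. For a couple, write $\partial p=p_e-p_{e'}$. Two arrays $p,q$ are *comonotone* if $\partial p\,\partial q\ge0$ for any two indices. Every member of $\mathcal H(k)$ is comonotone, and
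$$\mathbb E(\partial A\,\partial B)=\partial p\,\partial q. \tag{2.1}$$

**Algorithm 1 (Discordance test).**

1. Place each vertex pair in a training set independently with probability $1/2$. Hold out the others.
2. From the training entries of $A$ and $B$, compute two score matrices $\hat S,\hat T$ by any method.
3. Give each held-out couple the weight $\max(0,-\partial\hat S\,\partial\hat T)$. Scan the couples of positive weight in decreasing order, and keep each one that is disjoint from those already kept. Call the resulting matching $\mathcal K$.
4. Let $N_\pm$ count the couples in $\mathcal K$ with $\partial A\,\partial B=\pm1$.

Output the $p$-value $\mathrm{pr}\{\mathrm{Bin}(N_++N_-,1/2)\le N_+\}$, and reject if it is at most $\alpha$.

The scores affect only the power. To describe our choice we need some notation. Put $\lambda=n\rho$ and $D^X_{ij}=|x_i-x_j|^2$. For $n\times n$ matrices let $\langle M,M'\rangle=n^{-2}\sum_{ij}M_{ij}M'_{ij}$, with norm $\|M\|$. Let $\mathrm{sd}(M)$ be the standard deviation of the entries. Scalar functions, and addition of scalars, act entrywise. For $\theta=(a,Z)\in\mathbb R^{n\times(1+d)}$ set
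$$M(\theta)=a1^\top+1a^\top-ZZ^\top,$$
and let $\mathcal M$ be the set of these matrices. It contains every $sD^X+b$ with $s\ge0$. Classical scaling computes a nearest point of $\mathcal M$.

**Algorithm 2 (Embedding).** The inputs are $d$, $\rho$ and the training graph $A^0$, whose held-out entries are zero. Let $K=\lceil\lambda^{1/2}\rceil$ and $m=\lceil\log_2\lambda\rceil$.

1. Set $\tilde U=-2A^0/\rho$. Obtain $\check U$ by zeroing the rows and columns of vertices with training degree above $\lambda$. Let $\hat U$ be a best rank-$K$ approximation of $\check U$.
2. Consider the $2^m$ continuous functions $\psi$ that vanish on $(-\infty,-1]$, are constant on $[0,\infty)$, and have slope $0$ or $1$ on each of $m$ equal subintervals of $[-1,0]$. Choose one minimizing
$$\{\mathrm{dist}(\psi(\hat U),\mathcal M)+1/m\}/\mathrm{sd}(\psi(\hat U)).$$
3. Write a nearest point of $\mathcal M$ to $\psi(\hat U)$ as $M(a,Z)$ with $Z$ centred. Set $\theta=\Pi(a,Z)$, where $\Pi$ projects each row onto the ball of radius $2$.
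4. Repeat the following $\lceil\lambda\log^2\lambda\rceil$ times.
   - Round the entries of $\theta=(a,Z)$ to multiples of $1/K$, giving $\theta^\#$.
   - Average $\tilde U$ over each level set of $M(\theta^\#)$ and clip to $[-1,0]$. Let $\hat F$ be the isotonic regression of the result on $M(\theta^\#)$.
   - With $V=\check U-\hat F$, replace $\theta$ by $\Pi\{\theta+(n\lambda)^{-1}(V1,-VZ)\}$.

Output $\hat X=Z$.

Step 4 alternates monotone regression with a gradient step, following Kruskal (1964), the Isotron of Kalai and Sastry (2009), and Ganti et al. (2015). We compute $\hat Y$ in the same way and take $\hat S=D^{\hat X}$ and $\hat T=D^{\hat Y}$. Both algorithms run in polynomial time.

## 3 Main Results

The following assumptions are used for estimation and power, but not for validity. "With high probability" means with probability tending to one.

**Assumption 1.** The dimension $d\ge2$ is fixed. The $x_i$ are independent with a common density $\mu_n\le L$ on the unit ball, and $\mu_n\to\mu$ in $L^1$. The limit vanishes outside a connected open set $\Omega$ and is bounded away from zero on compact subsets of $\Omega$. The support of $\mu_n$ lies within distance $o(1)$ of $\Omega$. The $y_i$ satisfy the same conditions with their own $\mu_n,\mu,\Omega$.

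**Assumption 2.** Both links, which may depend on $n$, satisfy
$$L^{-1}(r^2-r'^2)\le h(r')-h(r)\le L(r-r'),\qquad 0\le r'\le r\le2.$$

**Assumption 3.** $n\rho\to\infty$.

**Remark 1.** The joint law of $X$ and $Y$ is arbitrary. Thus $Y$ may be a smooth deformation of $X$, a jittered copy, or a copy with some vertices resampled. Assumption 2 includes the logistic and Gaussian links. Wang et al. assume deterministic dense positions, infinitely differentiable links and $n\rho\ge C\log n$, so neither set of conditions contains the other.

**Theorem 3.1.** *If $P$ and $Q$ are comonotone, then for every $n$, every $\alpha$ and every choice of scores, Algorithm 1 rejects with probability at most $\alpha$. In particular, it has level $\alpha$ on every $\mathcal H(k)$.*

**Remark 2.** If Step 4 uses the sign of $\partial A\,\partial B$, the same proof covers independent edge weights whose laws are stochastically decreasing in a common distance. This includes sums of several graphs from each population.

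We next connect violations of order with geometry. Let $\Delta(D,M)$ be the minimum of $(\|D-D'\|^2+\|M-M'\|^2)^{1/2}$ over comonotone arrays $D',M'$ indexed by $\{1,\dots,n\}^2$.

**Theorem 3.2.** *Let $X$ satisfy Assumption 1 and fix $C_0$. There is a constant $C$ such that, with high probability, every $M\in\mathcal M$ with $\max|M_{ij}|\le C_0$ and $\mathrm{sd}(M)\ge1/C_0$ satisfies*
$$\min_{s\ge0,\,b}\|M-sD^X-b\|\le C\{\Delta(D^X,M)+n^{-1/2}\}.$$
*In particular, $n^{-1/2}d_n\le C\{\Delta(D^X,D^Y)+n^{-1/2}\}$ simultaneously for all $Y\in\mathbb R^{n\times d}$ for which $D^Y$ meets these two bounds.*

**Theorem 3.3.** *Suppose Assumptions 1 and 3 and the left inequality of Assumption 2 hold. There are constants $c,C>0$ such that, with high probability,*
$$\|\hat X-sXW-1t^\top\|_F\le C\rho^{-1/2}$$
*for some $s\in[c,C]$, orthogonal $W$ and $t\in\mathbb R^d$.*

These two results yield the power of the test.

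**Theorem 3.4.** *Under Assumptions 1–3, for all $\alpha,\beta\in(0,1)$ there is a constant $C_1$ such that*
$$\limsup_{n\to\infty}\ \mathrm{pr}\big(d_n\ge C_1\rho^{-1/2}\text{ and the test does not reject}\big)\le\beta.$$

The converse holds at individual alternatives, so it applies to tests that know $X,Y,h,g$.

**Theorem 3.5.** *Let $X,Y$ be any deterministic configurations in the unit ball of $\mathbb R^d$, and put $\epsilon=\max_i|x_i-y_i|$. Let $h,g$ be fixed links mapping $[0,2]$ into $(0,1)$, and let $n\rho\to\infty$.*

*(i) Suppose the links are Lipschitz and $g=f\circ h$, where $f$ is continuously differentiable with $f'>0$. If $\epsilon=o\{(n\rho)^{-1/2}\}$, then every test of level $\alpha$ on $\mathcal H(n)$ has power at most $\alpha+o(1)$.*

*(ii) Suppose $h(r)=H(r^2)$ and $g(r)=G(r^2)$, where $H,G\in C^2[0,4]$ have negative derivatives. Suppose also that $\rho$ is bounded away from zero, or that $H,G$ are affine. For each $\eta>0$ there is a fixed $k=k(d,\eta)$ such that, if $\epsilon\le n^{-\eta}(n\rho)^{-1/2}$, every test of level $\alpha$ on $\mathcal H(k)$ has power at most $\alpha+o(1)$.*

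Restricting the null to infinitely differentiable, strictly decreasing links equal to $1$ at the origin changes nothing, because these generate a dense subset of $\mathcal H(k)$.

**Corollary 1.** *Let $x_i,z_i$ be independent and uniform on the ball of radius $1/2$ in $\mathbb R^d$, $d\ge2$. Let $y_i=x_i+\epsilon z_i$ with $\epsilon\to0$. Assume Assumptions 2 and 3, with links as in Theorem 3.5(i). If $n\rho\epsilon^2\to\infty$, the power of the discordance test tends to one. If $n\rho\epsilon^2\to0$, no test valid in all latent dimensions has limiting power above $\alpha$.*

Indeed, Assumption 1 holds. With high probability, the residual from regressing $(z_i)$ on $(1,y_i)$ has Frobenius norm of order $n^{1/2}$, so $d_n\asymp n^{1/2}\epsilon$.

Finally, consistency needs no geometry.

**Theorem 3.6.** *Let $p_{ij}=\rho W_1(\xi_i,\xi_j)$ and $q_{ij}=\rho W_2(\xi_i,\xi_j)$, with independent uniform $\xi_i$ and fixed symmetric measurable $W_1,W_2:[0,1]^2\to[0,1]$. Use as scores the matrices $\hat U$ of the two graphs, clipped to $[-1,0]$. If $n\rho\to\infty$ and*
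$$\mathrm{pr}\Big[\prod_{l=1}^2\{W_l(\xi_1,\xi_2)-W_l(\xi_3,\xi_4)\}<0\Big]>0,$$
*then the power of Algorithm 1 tends to one.*

If the displayed probability is zero, the law of $(W_1,W_2)$ has totally ordered support, and Theorem 3.1 applies.

## 4 Discussions

A comparison of latent geometries under unknown links can be calibrated in finite samples, with no limiting distribution and no resampling. The resulting test detects differences as small as the parametric estimation error, and tests with the same validity cannot improve this rate.

Two limits should be noted. First, the lower bounds use null models with extra latent dimensions and steep links. They do not determine the best rate when the null is confined to dimension exactly $d$, or to links with prescribed derivative bounds. Second, the sharp upper bound requires bounded positions with a density and $d\ge2$. For other fixed sampling laws we prove only validity and the consistency in Theorem 3.6.

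We have not studied the procedure numerically. Theorem 3.1 allows Algorithm 2 to be replaced by any heuristic embedding without affecting the level.

## 5 Supplementary

**Notations.** Positive constants $c,C$ do not depend on $n$ and may change between lines. Put $\delta=\lambda^{-1/2}$, $w=n^{-1/2}\le\delta$ and $D=D^X$. A *cell* is an interval $[jw,(j+1)w)$. For square matrices, $\|M\|_1$ is the mean absolute entry and $\|M\|_{\rm op}$ is the spectral norm divided by $n$. For configurations, $\|\theta\|_n=n^{-1/2}\|\theta\|_F$.

### 5.1 Proof of Theorem 3.1

Condition on the split, the training data and $\mathcal K$. The variables $\partial A\,\partial B$ for couples in $\mathcal K$ are independent and take values in $\{-1,0,1\}$. By (2.1), each is at least as likely to equal $1$ as $-1$. Given which of them are nonzero, $N_+$ therefore stochastically dominates $\mathrm{Bin}(N_++N_-,1/2)$. Hence the $p$-value is at most $\alpha$ with probability at most $\alpha$. ∎

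### 5.2 Proof of Theorem 3.2

Let $\ell$ be the diameter of $\Omega$, and let $\nu$ be the law of $|x-y|^2$ under $\mu\otimes\mu$. The density of $x-y$ is continuous, and it is positive on the connected open set $\Omega-\Omega$. So the density of $\nu$ is bounded away from zero on compact subsets of $(0,\ell^2)$.

Since $d\ge2$, the density of $|x-y|^2$ given $y$ is uniformly bounded, for $x$ drawn from $\mu_n$ or $\mu$. Chernoff's inequality for each vertex and cell gives, with high probability,
$$\#\{j:D_{ij}\in I\}\le Cn(|I|+w)\quad\text{for all }i\text{ and all intervals }I.\tag{5.1}$$
We work on an event of high probability on which (5.1) holds and the empirical law of the $x_i$ is within a deterministic $o(1)$ of $\mu$ in Wasserstein distance. On this event, $\mathrm{sd}(D)$ and the eigenvalues of the sample covariance are at least $c$.

Let $\Theta$ be the set of $\theta$ with rows $z_i=\sqrt{2s}\,Wx_i+t$ and $a_i=(|z_i|^2+b)/2$, where $s\ge0$ and $W$ is orthogonal. For these, $M(\theta)=sD+b$.

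**Lemma 1.** *Suppose $\|\theta\|_n\le C$, $s\ge c$ and $\|M(\theta)-sD-b\|\le r\le C$. Then some $\theta^*=(a^*,Z^*)\in\Theta$ satisfies $M(\theta^*)=sD+b$ and $\|\theta-\theta^*\|_n\le C'r$, and $Z^*$ has the same column means as $Z$.*

*Proof.* Lemma 5.4 of Tu et al. (2016) states that, for $n\times d$ matrices,
$$\min_W\|Z-Z'W\|_F^2\le\frac{\|ZZ^\top-Z'Z'^\top\|_F^2}{2(\sqrt2-1)\sigma_d(Z')^2},$$
where $\sigma_d$ is the smallest singular value. Double centre $M(\theta)-sD-b$, apply this to the centred versions of $Z$ and $\sqrt{2s}X$, and match the means. This gives $\|Z-Z^*\|_n\le Cr$. Then $u=a-a^*$ satisfies $\|u\|_n\le\|u1^\top+1u^\top\|\le Cr$. ∎

**Lemma 2.** *Let $f_n$ be uniformly bounded nondecreasing functions and let $M_n\in\mathcal M$. If $\|M_n-f_n(D)\|\to0$, then $\min_{s\ge0,b}\|M_n-sD-b\|\to0$.*

*Proof.* Use an optimal transport from $\mu$ to the empirical law to view matrices as kernels in $L^2(\mu\otimes\mu)$. By Helly's theorem, every subsequence has a further subsequence along which $f_n$ converges to a monotone $f$ and the transports converge almost everywhere to the identity. Since $\nu$ has no atoms, $M_n$ then converges in $L^2$ to $\kappa(x-y)$, where $\kappa(u)=f(|u|^2)$.

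After double centring, $-M_n$ is positive semidefinite of rank at most $d$. This property passes to the limit, so
$$\kappa(x-y)=a(x)+a(y)-z(x)^\top z(y)$$
almost everywhere on $\Omega^2$, with $a$ and $z:\Omega\to\mathbb R^d$ locally integrable.

Fix a connected open $\Omega'$ with compact closure in $\Omega$, and smooth both variables with a narrow radial mollifier. The smoothed functions satisfy $\nabla^2\kappa(x-y)=J(x)^\top J(y)$ on $\Omega'\times\Omega'$, where $J$ is the Jacobian of the smoothed $z$. Radial symmetry gives $J(x)^\top J(x)=\nabla^2\kappa(0)=2sI$ for some $s\ge0$.

If $s=0$, then $J=0$. Otherwise $J(x)^\top J(y)/(2s)$ is orthogonal and symmetric, so its eigenvalues are $\pm1$. It is continuous and equals $I$ at $x=y$, so it equals $I$ throughout. In both cases the smoothed $\kappa$ has the form $s|u|^2+b$ on $\Omega'-\Omega'$. Removing the mollifier and exhausting $\Omega$ gives the same form for $\kappa$. ∎

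Let $\chi(x)=(1,x)$, and let $\mathcal T$ be the space of matrices with entries $v_i^\top\chi(x_j)+\chi(x_i)^\top v_j$. It contains $\mathcal L=\mathrm{span}(11^\top,D)$.

**Lemma 3.** *There is $c_0>0$, depending only on $\mu$, with the following property. For each compact interval $I\subset(0,\ell^2)$, with high probability, uniformly over linear combinations $f$ of indicators of cells contained in $I$,*
$$\mathrm{dist}(f(D),\mathcal T)\ge c_0\,\mathrm{dist}(f(D),\mathcal L)-o(1)\|f(D)\|.$$

*Proof.* We first prove the population version, for the kernels $f(|x-y|^2)$ with $f\in L^2(\nu)$. Define
$$Sf(y)=\int f(|x-y|^2)\chi(x)\,d\mu(x).$$
On functions supported in $I$, this operator has a bounded kernel and is Hilbert–Schmidt. On functions supported off $I$, Cauchy–Schwarz bounds its squared norm by $C\,|[0,\ell^2]\setminus I|$. Thus $S$ is compact.

The orthogonal projection of a symmetric kernel $F$ onto $\mathcal T$ is $\pi F+F\pi-\pi F\pi$, where $\pi$ projects onto affine functions. Its restriction to $L^2(\nu)$ factors through $S$, so it is compact too.

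Suppose $\kappa(x-y)=f(|x-y|^2)$ lies in $\mathcal T$. Differentiate twice in $x$ and twice in $y$, in the sense of distributions. All fourth derivatives of $\kappa$ then vanish on $\Omega-\Omega$. A radial polynomial of degree at most three has the form $s|u|^2+b$, so $f\in\mathcal L$. A compact operator attains its norm, and therefore the projection has norm below one on the orthogonal complement of $\mathcal L$ in $L^2(\nu)$. This gives $\mathrm{dist}(f,\mathcal T)\ge c_0\,\mathrm{dist}(f,\mathcal L)$.

For the sample, write $f=\sum_a\gamma_ae_a$, where $e_a=w^{-1/2}1_{I_a}$ and the $I_a$ are the cells in $I$. Then $\|f\|_{L^2(\nu)}\asymp|\gamma|$, and we may take $|\gamma|=1$. Put $S_nf(i)=n^{-1}\sum_jf(D_{ij})\chi(x_j)$. Both squared distances are continuous functions of $\|f(D)\|^2$ and the sample second moments of $(S_nf(i),\chi(x_i),|x_i|^2)$. It suffices to show that these approach their population values uniformly in $\gamma$.

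By Bernstein's inequality for U-statistics, the fraction of entries of $D$ in $I_a$ is
$$\nu(I_a)+O_p\{(w\log n/n)^{1/2}\}+O(w\|\mu_n-\mu\|_{L^1})=\nu(I_a)+o_p(w),$$
uniformly in $a$. This handles $\|f(D)\|^2$.

Next, the vector $\sigma(y)=(Se_a(y))_a$ has bounded Euclidean norm. Summing the variances and squared biases over the $O(1/w)$ cells gives
$$\mathbb E\big|(S_ne_a(i))_a-\sigma(x_i)\big|^2\le C/(nw)+C\|\mu_n-\mu\|_{L^1}\to0.$$
Finally, the vectors $(\sigma(x_i),\chi(x_i),|x_i|^2)$ are independent and bounded. Their sample second moment matrix is therefore within $o_p(1)$ of its value under $\mu$ in Frobenius norm. ∎

*Proof of Theorem 3.2.* Let $(D',M')$ attain $\Delta=\Delta(D,M)$. By clipping, we may assume $|M'_{ij}|\le C_0$. Let $f(t)$ be the largest $M'_{ij}$ with $D'_{ij}\le t$, or $-C_0$ if there is none. Then $f$ is nondecreasing, and $f(t)\le M'_{ij}\le f(t')$ whenever $t<D'_{ij}\le t'$.

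By the Hardy–Littlewood maximal inequality for the measure $df$, all $t$ outside a set of length $C/\Lambda$ satisfy
$$f(t+u)-f(t-u)\le\Lambda u\quad\text{for every }u>0.$$
Call a cell $I_a\subset I$ *good* if it contains such a point $t_a$. Let $\mathcal G$ be the set of $(i,j)$ for which $D_{ij}$ lies in a good cell. Given $\zeta>0$, (5.1) lets us fix $\Lambda\ge1$ and $I$, independently of $M$, so that each row has at most $\zeta n$ entries outside $\mathcal G$. If $D_{ij}$ lies in the good cell $I_a$, then
$$|M_{ij}-f(t_a)|\le|M_{ij}-M'_{ij}|+\Lambda(|D_{ij}-D'_{ij}|+w).\tag{5.2}$$

Let $r=\|M-sD-b\|$ be the minimum in the theorem. By (5.2),
$$\|M-f(D)\|\le C\Lambda(\Delta+w)+C\zeta^{1/2}.$$
As $\zeta$ is arbitrary, Lemma 2 shows that $r\to0$ along any sequence with $\Delta\to0$. Since always $r\le C_0$, it remains to treat $r\le r_0$, for a small constant $r_0$ of our choice.

In that case $c\le s\le C$, so $N=M-sD-b$ is orthogonal to $\mathcal L$. Write $M=M(\theta)$ with $Z$ centred, apply Lemma 1, and put $E=Z-Z^*$. Then $T=N+EE^\top$ lies in $\mathcal T$, and $\|EE^\top\|\le Cr^2$.

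With $\pi$ now the projection onto the columns of $(1,X)$, we have $T=\pi T+(T-\pi T)\pi$. The columns of the first term and the rows of the second are affine functions of the positions. Their maxima are thus at most $C$ times their root mean squares. Hence $\|T1_{\mathcal G^c}\|\le C\zeta^{1/2}\|T\|$.

Let $f_1=f(t_a)-st_a-b$ on each good cell $I_a$, and $f_1=0$ elsewhere. The last bound and (5.2) give
$$\|N-f_1(D)\|\le e:=C\Lambda(\Delta+w)+C(\zeta^{1/2}+r)r.$$
So $\mathrm{dist}(f_1(D),\mathcal T)\le e+Cr^2$ and $\mathrm{dist}(f_1(D),\mathcal L)\ge r-e$. Lemma 3 yields
$$e+Cr^2\ge c_0(r-e)-o(1)(r+e).$$
The constants $c_0,C$ do not depend on $\zeta,\Lambda,I$. Choosing $\zeta$ and $r_0$ small gives $r\le C\Lambda(\Delta+w)$.

For $M=D^Y$, Lemma 1 gives $n^{-1/2}d_n\le Cr$ when $r\le r_0$. Otherwise the same bound follows from $d_n\le n^{1/2}$. ∎

### 5.3 Proof of Theorem 3.3

Condition on $X$. Let $\phi(t)=-h(\sqrt t)$ on $[0,4]$, extended by constants, and let $U=\phi(D)$. The lower slope bound gives a nondecreasing $L$-Lipschitz function $\psi_0$ with $\psi_0(-1)=0$ and $\psi_0(U)=D$.

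Integrating (5.1) against $d\phi$ shows that, for every $i$ and $u\ge0$,
$$n^{-1}\sum_j\{\phi(D_{ij}+u)-\phi(D_{ij}-u)\}\le C(u+w).$$
Consequently, for any $u_1,\dots,u_n\ge0$,
$$|\bar D_{ij}-D_{ij}|\le u_i+u_j\ \text{ for all }i,j\quad\Longrightarrow\quad\|\phi(\bar D)-U\|_1\le C\Big(w+n^{-1}\sum_iu_i\Big).\tag{5.3}$$

**Noise bounds.** We use Theorem 2.1 of Le et al. (2017). For a graph with independent edges of probability at most $\lambda_0/n$, the following holds with probability at least $1-1/n$. If the edges at any $10n/\lambda_0$ or fewer vertices are deleted, and the remaining degrees are at most $\lambda_1$, then the resulting adjacency matrix is within $C(\sqrt{\lambda_0}+\sqrt{\lambda_1})$ of the original mean in spectral norm.

Take $\lambda_0=\lambda/2$. The expected number of training degrees above $\lambda$ is at most $ne^{-\lambda/6}=o(n/\lambda)$. So, with high probability,
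$$\|\check U-U\|_{\rm op}\le C\delta.\tag{5.4}$$

For a grid point $\theta^\#$, let $F$ be the isotonic regression of $U$ on $M(\theta^\#)$, and let $\hat F$ be as in Step 4.

**Lemma 4.** *With high probability, every grid point with rows of norm at most $3$ satisfies*
$$\|\hat F-F\|^2\le C\delta\{\delta+\mathrm{dist}(\theta^\#,\Theta)\},$$
*where the distance is in $\|\cdot\|_n$.*

*Proof.* Fix $\theta^\#$. The entries of $M(\theta^\#)$ are bounded multiples of $K^{-2}$, so there are at most $Cn$ level sets. For a level set of size $n_l$, let $\xi_l$ be the deviation of the average of $\tilde U$ from its expectation. By Bernstein's inequality, the independent variables $\rho n_l\min(\xi_l^2,1)$ have tails at most $2e^{-cx}$. Their sum therefore exceeds $C(n+x)$ with probability at most $e^{-x}$.

Isotonic regression is nonexpansive, and the missing diagonal contributes at most $w$ in norm. Hence $\|\hat F-F\|^2\le C\delta^2(1+x/n)$ with probability at least $1-e^{-x}$.

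The set $\Theta$ lies in a linear space of bounded dimension, so its bounded part has a $\delta$-net of size $\delta^{-C}$. By comparing volumes, at most $\delta^{-C}(C2^j)^{(d+1)n}$ of our grid points lie within $2^j\delta$ of $\Theta$. Take $x=C(j+1)n$ and sum over $j\ge0$. This gives the bound $C\delta^2\log\{2+\mathrm{dist}(\theta^\#,\Theta)/\delta\}$, which implies the claim. ∎

**Initialization.** For any $U_K$ of rank at most $K$, optimality of $\hat U$ gives $\|\hat U-U_K\|^2\le2\langle\check U-U_K,\hat U-U_K\rangle$. By (5.4),
$$\|\hat U-U\|\le3\|U-U_K\|+CK^{1/2}\delta.\tag{5.5}$$
Construct $U_K$ by moving the positions to the centres of at most $K$ equal cubes. By (5.3), $\|U-U_K\|^2\le C(K^{-1/d}+w)$. Thus $\|\hat U-U\|=o(1/m)$.

One candidate in Step 2 is within $1/m$ of $\psi_0/L$ on $[-1,0]$, and $\psi_0(U)/L=D/L\in\mathcal M$. The minimized ratio is therefore $O(1/m)$. It follows that the chosen $\psi(\hat U)$ has standard deviation at least $c$ and lies within $O(1/m)$ of $\mathcal M$. Lemma 2, with $f_n=\psi\circ\phi$, places it within $o(1)$ of some $sD+b$ with $c\le s\le C$.

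Since $0\le\psi\le1$ and $\nu$ has support $[0,\ell^2]$, we have $b\ge-o(1)$ and $s\ell^2+b\le1+o(1)$. Lemma 1 now gives $\theta_0^*\in\Theta$ with centred $Z^*$, whose rows satisfy $|z_i^*|^2\le2+o(1)$ and $|a_i^*|\le1+o(1)$. This point is fixed by $\Pi$, so the initial iterate obeys $\|\theta_0-\theta_0^*\|_n=o(1)$.

**One iteration.** Suppose the current iterate satisfies $\|\theta-\theta_0^*\|_n\le\epsilon_0$, a small constant. Let $\theta^*$ be a nearest point of $\Theta$, let $r=\|\theta-\theta^*\|_n$, and write $M^*=M(\theta^*)=sD+b$.

The $z$-rows of $\theta^*-\theta_0^*$ are affine in $x_i$, so they are uniformly $O(\epsilon_0)$. By the definition of $\Theta$, so are the $a$-entries. Thus $c\le s\le C$ and $\Pi\theta^*=\theta^*$.

Put $M=M(\theta)$, $M^\#=M(\theta^\#)$ and $R=U-F$. Isotonic regression preserves order and sums, so it is a contraction in $\|\cdot\|_1$. It fixes $\phi\{(M^\#-b)/s\}$. Apply (5.3) with $u_i=C|\theta_i^\#-\theta_i^*|$, and use $|R_{ij}|\le1$, to get
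$$\|R\|^2\le\|R\|_1\le C(r+\delta).\tag{5.6}$$

An isotonic residual is orthogonal to every function of the fit, and it satisfies $\langle R,M^\#\rangle\le0$. As in the analysis of the Isotron,
$$\langle R,D\rangle=\langle U-F,\psi_0(U)-\psi_0(F)\rangle\ge L^{-1}\|D-\psi_0(F)\|^2.$$
The pair $(\psi_0(F),M^\#)$ is comonotone, and $\max|M_{ij}-M^\#_{ij}|\le C\delta$. Theorem 3.2 and Lemma 1 therefore give
$$\|D-\psi_0(F)\|\ge\Delta(D,M)-C\delta\ge cr-C\delta.$$
Combining these facts with (5.6),
$$\langle R,M-M^*\rangle\le C\delta\|R\|_1-s\langle R,D\rangle\le-cr^2+C\delta^2.\tag{5.7}$$

By (5.4) and Lemma 4, $\|V-R\|_{\rm op}\le C\{\delta(r+\delta)\}^{1/2}$. With (5.6), this also gives $\|V\|_{\rm op}\le C(r+\delta)^{1/2}$. For $\Gamma=n^{-1}(V1,-VZ)$ and $E=Z-Z^*$, direct expansion shows that
$$2n^{-1}\mathrm{tr}\{\Gamma^\top(\theta-\theta^*)\}=\langle V,M-M^*\rangle-\langle V,EE^\top\rangle.$$
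The matrix $M-M^*$ has rank at most $2d+2$ and norm at most $Cr$. By (5.7), the right side is at most
$$-cr^2+C\delta^2+Cr\{\delta(r+\delta)\}^{1/2}+C(r+\delta)^{1/2}r^2\le-c'r^2+C'\delta^2,$$
provided $\epsilon_0$ is small. Also $\|\Gamma\|_n\le C(r+\delta)^{1/2}$.

**Conclusion.** The step size is $\delta^2$ and $\Pi$ is nonexpansive. So $r_t=\mathrm{dist}(\theta_t,\Theta)$ satisfies
$$r_{t+1}^2\le(1-c\delta^2)r_t^2+C\delta^4,\qquad\|\theta_{t+1}-\theta_t\|_n\le C\delta^2(r_t+\delta)^{1/2}.$$
As long as the iterates stay within $\epsilon_0$ of $\theta_0^*$, we obtain $r_t\le e^{-ct/\lambda}r_0+C\delta$. Their total movement is then at most $Cr_0^{1/2}+C\delta^{1/2}\log^2\lambda=o(1)$. By induction they never leave that neighbourhood. At the final step $r_t\le C\delta$, which is the claim. ∎

### 5.4 Proofs of Theorems 3.4 and 3.6

The next lemma combines Minty's rotation of a monotone set with McShane's extension formula.

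**Lemma 5.** *For finite arrays $p,q$, some matching has $\sum\max(0,-\partial p\,\partial q)$ at least one quarter of the squared Euclidean distance from $(p,q)$ to the comonotone pairs.*

*Proof.* Take the greedy matching. Let $\omega_e$ be the weight of the couple containing $e$, or zero if there is none. Greediness gives $-\partial p\,\partial q\le\max(\omega_e,\omega_{e'})$ for every couple. With $t=p+q$ and $u=p-q$, it follows that
$$|\partial u|\le|\partial t|+2\sqrt{\omega_e}+2\sqrt{\omega_{e'}}.$$
The function $\varphi(x)=\min_e\{u_e+2\sqrt{\omega_e}+|x-t_e|\}$ is therefore $1$-Lipschitz with $|\varphi(t_e)-u_e|\le2\sqrt{\omega_e}$. The two arrays $\{t\pm\varphi(t)\}/2$ are comonotone. Their squared distance from $(p,q)$ is at most $2\sum_e\omega_e$, which is four times the weight of the matching. ∎

*Proof of Theorem 3.4.* Put $\epsilon=n^{-1/2}d_n$ and suppose $\epsilon\ge C_1\delta$. The constants below do not depend on $C_1\ge1$.

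There is $s\in[c,C]$ such that $u_{ij}=|x_i-x_j|$ and $v_{ij}=s|y_i-y_j|$ satisfy $\|u-v\|\le C\epsilon$. For small $\epsilon$ take the modulus of the Procrustes scale, and otherwise take $s=1$. By Theorem 3.3, suitable multiples $\hat u,\hat v$ of the estimated distances are bounded and satisfy $\|\hat u-u\|+\|\hat v-v\|\le C\delta$. Rescaling the scores does not change $\mathcal K$.

Let $\zeta=|\hat u-u|+|\hat v-v|$ and $\gamma=|u-v|+\zeta$. If $\partial u\,\partial v<0$, then $|\partial u|+|\partial v|=|\partial(u-v)|$, and the same holds with hats. So if a couple has $\partial u\,\partial v<0$ or $\partial\hat u\,\partial\hat v<0$, all four differences are at most $C(\gamma_e+\gamma_{e'})$. For such a couple,
$$|\partial u\,\partial v-\partial\hat u\,\partial\hat v|+|\partial(u^2)\partial(v^2)-\partial(\hat u^2)\partial(\hat v^2)|\le C(\gamma_e+\gamma_{e'})(\zeta_e+\zeta_{e'}).\tag{5.8}$$
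By Cauchy–Schwarz, the right side sums to at most $Cn^2\epsilon\delta$ over any matching.

Call $\max\{0,-\partial(u^2)\partial(v^2)\}$ the *true weight* of a couple. By (5.8), the true and estimated weights of any matching differ by at most $Cn^2\epsilon\delta$.

For large $C_1$, Theorem 3.2 gives $\Delta(D^X,D^Y)\ge c\epsilon$. A comonotone pair indexed by vertex pairs stays comonotone when it is clipped below at zero, symmetrized and given a zero diagonal. Lemma 5 therefore gives a matching, determined by $X$ and $Y$, of true weight at least $cn^2\epsilon^2$.

Each of its couples is held out independently with probability $1/4$. The weights are bounded and $n^2\epsilon^2\ge n$, so with high probability at least one eighth of the weight is held out. A greedy matching has at least half the maximum weight. Hence the true weight of $\mathcal K$ is at least $cn^2\epsilon^2-Cn^2\epsilon\delta$.

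Now use Assumption 2. If a couple in $\mathcal K$ has $\partial u\,\partial v<0$, then $-\partial p\,\partial q$ is at least $c\rho^2$ times its true weight. For every other couple in $\mathcal K$,
$$\partial p\,\partial q\le C\rho^2\partial u\,\partial v\le C\rho^2(\partial u\,\partial v-\partial\hat u\,\partial\hat v),$$
because $\partial\hat u\,\partial\hat v<0$ on $\mathcal K$. By (5.8), for large $C_1$,
$$-\sum_{\mathcal K}\partial p\,\partial q\ge\rho^2n^2(c\epsilon^2-C\epsilon\delta)\ge c'C_1^2\lambda.\tag{5.9}$$

Given the positions and the training data, the left side of (5.9) is the mean of $N_--N_+$. Each couple contributes a nonzero value with probability at most $4\rho^2$, and there are at most $n^2/4$ couples. So both $\mathrm{var}(N_--N_+)$ and $\mathbb E(N_++N_-)$ are at most $\lambda^2$. For large $C_1$, with conditional probability at least $1-\beta$,
$$N_--N_+\ge c'C_1^2\lambda/2,\qquad N_++N_-\le2\lambda^2/\beta.$$
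Hoeffding's inequality then bounds the $p$-value by $\exp(-c\beta C_1^4)$, which is at most $\alpha$ for large $C_1$. ∎

*Proof of Theorem 3.6.* Bounds (5.4) and (5.5) hold with $U=-P/\rho$ for any $P$ with entries at most $\rho$. Approximating $W_1,W_2$ by step functions gives $\|\hat S+P/\rho\|+\|\hat T+Q/\rho\|=o_p(1)$. Hence, uniformly over matchings,
$$\sum|\partial\hat S\,\partial\hat T-\rho^{-2}\partial p\,\partial q|=o_p(n^2).$$
By the law of large numbers for U-statistics, the average of $\max(0,-\rho^{-2}\partial p\,\partial q)$ over all couples has a positive limit. Averaging over matchings of maximum size shows that one of them has weight at least $cn^2$. The holdout and greedy arguments above give $-\sum_{\mathcal K}\partial p\,\partial q\ge c\lambda^2$ with high probability. Since $\lambda\to\infty$, the last paragraph of the preceding proof applies. ∎

### 5.5 Proof of Theorem 3.5

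In each part we construct a mixture of null laws whose total variation distance from the alternative tends to zero. This bounds the power by $\alpha+o(1)$.

*Proof of (i).* Every comonotone pair with entries in $[0,\rho]$ belongs to $\mathcal H(n)$. Indeed, a small perturbation of a regular simplex realizes any ordering of the distances (see Bilu and Linial, 2005), and the links can then be interpolated.

Choose $\sigma>0$ with $\epsilon=o(\sigma)$ and $\sigma=o(\delta)$, and extend $f$ slightly beyond $h([0,2])$. The points
$$\big(2j\sigma,\ f((2j+1)\sigma)\big),\qquad\big((2j+2)\sigma,\ f((2j+1)\sigma)\big)$$
are the corners of one increasing staircase.

Each $(p_e,q_e)/\rho$ equals $(u,f(u)+O(\epsilon))$ with $u\in[2i\sigma,(2i+2)\sigma]$ for some $i$. Centre the coordinates at $(2i\sigma,f(2i\sigma))$ and divide them by $\sigma$ and $\sigma f'(2i\sigma)$. The six corners with $|j-i|\le1$ converge to points whose convex hull is
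$$\{(u,v):|u-v|\le1,\ -1\le v\le3\}.$$
The given point approaches the segment $\{(t,t):0\le t\le2\}$, which lies in the interior of this hull. Both limits are uniform in $e$. So for large $n$, the point is the mean of a random corner at distance $O(\sigma)$.

Choose these corners independently over $e$ and multiply by $\rho$. Every realization is comonotone, and hence null. Under the mixture, the pairs $(A_e,B_e)$ are independent, with means $(p_e,q_e)$ and covariance $c_e=O(\rho^2\sigma^2)$. The $\chi^2$ divergence of the mixture from the alternative thus satisfies
$$1+\chi^2=\prod_e\Big\{1+\frac{c_e^2}{p_e(1-p_e)q_e(1-q_e)}\Big\}\le\exp(C\lambda^2\sigma^4)\to1.\qquad∎$$

For (ii), we add a few small random coordinates that put all squared distances near an arithmetic progression. The construction is a randomized form of the cut-and-project method from the theory of quasicrystals.

**Lemma 6.** *Fix $d$ and $\eta>0$. There is $k_0$ such that the following holds for large $n$ and all $\sigma\in[n^{-2},1]$. There are $\tau\le C\sigma n^{\eta/2}$ and, for each $x$ in the unit ball, a random vector $\omega(x)\in\mathbb R^{k_0}$ with mean zero, whose realizations all satisfy*
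$$|\omega(x)|^2=\tau+O(n^{-3}),\qquad|x-x'|^2+|\omega(x)-\omega(x')|^2\in\sigma\mathbb Z+O(n^{-3}).$$

*Proof.* Append the coordinate $(n^8-|x|^2/\sigma)^{1/2}$ to $x/\sqrt\sigma$. The squared norm becomes the integer $n^8$, and squared distances change by at most $n^{-4}$.

Let $b=\lceil n^{\eta/4}\rceil$ and choose a fixed $l$ with $b^{l-1}\ge n^7$. Let $\mathbf u=\beta(1,b,\dots,b^{l-1})$ be a unit vector, so that $\beta\le n^{-7}$. Round each of the $d+1$ coordinates to a multiple of $\beta$, and call the result $\xi(x)$. This changes squared norms and squared distances by $O(n^{-3})$.

The integer vectors $\mathbf v_i=b\mathbf e_i-\mathbf e_{i+1}$, $i<l$, span $\mathbf u^\perp$. For a coordinate $j\beta$ of $\xi(x)$ we can therefore write
$$j\beta\mathbf u=j\mathbf e_1+\sum_it_i\mathbf v_i.$$
Round each $t_i$ at random, without bias, to a neighbouring integer. The result is an integer vector. It differs from $j\beta\mathbf u$ by a vector that has mean zero, has length at most $Cb$, and is orthogonal to $\mathbf u$.

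Concatenate these differences over the $d+1$ coordinates to form $\omega_1(x)$. By Pythagoras, both
$$|\xi(x)|^2+|\omega_1(x)|^2\quad\text{and}\quad|\xi(x)-\xi(x')|^2+|\omega_1(x)-\omega_1(x')|^2$$
are integers. In particular, $|\omega_1(x)|^2$ is within $O(n^{-3})$ of an integer $N_1\le N_0:=\lceil C'b^2\rceil$.

By Lagrange's four-square theorem, there is $\omega_2(x)\in\mathbb Z^4$ of squared norm $N_0-N_1$. Give it an independent random sign. Then $\omega=\sqrt\sigma(\omega_1,\omega_2)$ and $\tau=\sigma N_0$ have the required properties. ∎

*Proof of (ii).* We may assume $\eta\le1$. Apply Lemma 6 with $\sigma=100n^{-\eta}\delta$, so that $\lambda\tau^2\le Cn^{-\eta}$. Draw $\omega_i=\omega(x_i)$ independently, and give both graphs the positions $z_i=(y_i,\omega_i)\in\mathbb R^k$, where $k=d+k_0$.

Extend $H,G$ to nonincreasing maps from $\mathbb R$ into $[0,1]$ that remain $C^2$, or affine, near $[0,4]$. Let $[t]$ be the multiple of $\sigma$ nearest to $t$. Use the nonincreasing links
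$$\tilde h(r)=H([r^2]-2\tau),\qquad\tilde g(r)=G(r^2-2\tau).$$
Every realization belongs to $\mathcal H(k)$.

Since $|D^X_{ij}-D^Y_{ij}|\le8\epsilon<\sigma/10$, Lemma 6 gives
$$[|z_i-z_j|^2]=D^X_{ij}+|\omega_i-\omega_j|^2+O(n^{-3}).$$
Thus the rounding recovers the distances of $X$ from those of $Y$. The null edge probabilities are
$$\tilde p_{ij}=p_{ij}-2\rho H'(D^X_{ij})\,\omega_i^\top\omega_j+O(\rho e_n),\qquad\tilde q_{ij}=q_{ij}-2\rho G'(D^Y_{ij})\,\omega_i^\top\omega_j+O(\rho e_n).$$
Here $e_n=n^{-3}$ for affine $H,G$, and $e_n=n^{-3}+\tau^2$ otherwise. For each realization, dropping the remainders changes the law by a Hellinger distance of $O(n\rho^{1/2}e_n)$. This is $o(1)$ in both cases of the theorem, so we drop them.

Let $\omega_i'$ be independent copies of the $\omega_i$, and put $\zeta_i=\omega_i\otimes\omega_i'$. The second moment formula for mixtures of Bernoulli products, together with $1+x\le e^x$, gives
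$$1+\chi^2\le\mathbb E\exp\Big(\sum_{i<j}\Xi_{ij}\,\zeta_i^\top\zeta_j\Big),$$
where $\Xi$ is symmetric with zero diagonal and
$$\Xi_{ij}=\frac{4\rho^2H'(D^X_{ij})^2}{p_{ij}(1-p_{ij})}+\frac{4\rho^2G'(D^Y_{ij})^2}{q_{ij}(1-q_{ij})}\le C\rho.$$

The $\zeta_i$ are independent, have mean zero, and have norm at most $2\tau$. The exponent is affine in each of them. By Hoeffding's lemma, replacing them one at a time by $N(0,4\tau^2I)$ vectors can only increase the expectation. Therefore
$$1+\chi^2\le\det(I-4\tau^2\Xi)^{-k_0^2/2}.$$
Since $\mathrm{tr}\,\Xi=0$ and $\|\tau^2\Xi\|_F\le C\lambda\tau^2\to0$, the right side tends to one. ∎
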